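\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{proofof}[1]{\smallskip\noindent\textbf{Proof of #1.}\ }{\hfill$\square$\par\smallskip}

\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cb}{\mathbf{C_b}}
\newcommand{\LL}[1]{\mathbf{L^{#1}}}
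\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Constant versus Periodic Vaccination\\ in a NonLocal SIR Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent Optimal vaccination strategies for age structured $SIR$
  models are classically sought among schedules that do not change in
  time. We show that, as a rule, such schedules cease to be optimal
  once the coverage may vary from one birth cohort to the next. With a
  fixed maximal age, every nondegenerate constant schedule, except
  vaccinating everybody at one age or nobody, is beaten in both cost
  and effect by a periodic one. With unbounded ages, the same holds
  for every nondegenerate schedule that uses two or more ages, unless
  an explicit non generic identity is satisfied. This applies to the
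  two--age strategies of Hadeler and M\"uller. We then identify the
  limit of the long run problem for short infections. Periodic
  vaccination can be cheaper by an arbitrarily large factor. For a
  symmetric contact kernel, constant schedules are optimal in this
  limit, for all mortality and recovery rates, if and only if the
  kernel is positive semidefinite.
\end{abstract}

\section{Introduction}
\label{sec:I}

This paper asks whether the best long run vaccination programme against
an endemic disease is constant in time.

We use the age structured $SIR$ model in the form studied by Colombo
and Garavello~\cite{CG}, see also~\cite{Inaba}:
\begin{equation}
  \label{eq:SIR}
  \begin{array}{l}
    \partial_t S + \partial_a S = - d_S \, S - F \, S\,,
    \\[3pt]
    \partial_t I + \partial_a I = - (d_I + r_I) \, I + F \, S\,,
  \end{array}
  \qquad\quad
  F (t,a) = \int_0^A \lambda (a,b) \, I (t,b) \dd b \,.
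\end{equation}
Here $S$ and $I$ are the densities of susceptible and infected
individuals of age $a$ at time $t$, $F$ is the force of infection and
$\lambda$ the contact kernel. The rates $d_S$, $d_I$ describe mortality
and $r_I$ recovery, while $A \in \left]0,+\infty\right]$ is the maximal
age. The immune population does not act on $S$ and $I$, so we omit it.

Two vaccination policies are proposed in~\cite{CG}. One acts at fixed
ages $\bar a_j$, the other at fixed times $\bar t_k$:
\begin{equation}
  \label{eq:policies}
  S (t, \bar a_j+) = \left(1-\eta_j (t)\right) S (t, \bar a_j-) \,,
  \qquad\quad
  S (\bar t_k+, a) = \left(1-\nu_k (a)\right) S (\bar t_k-, a) \,.
\end{equation}
We take as cost $\cC$ the number of doses given to susceptibles. The
effect $\cE$ is the integral of $\varphi \, I$, for a given weight
$\varphi$. The problems posed in~\cite{CG} are
\begin{equation}
  \label{eq:problems}
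  \min \left\{\cC \colon \cE \le \cE_*\right\}
  \qquad \mbox{ and } \qquad
  \min \left\{\cE \colon \cC \le \cC_*\right\} \,.
\end{equation}
The well posedness theory of~\cite{CG} yields minimizers within compact
sets of controls, but does not describe them.

The classical descriptions concern steady states. Hadeler and
M\"uller~\cite{HM96, HM07, Mueller98} measure the effect by the
reproduction number and prove that, for a separable kernel, one or two
vaccination ages suffice. We refer to~\cite{CCF} for a model of
tuberculosis and to~\cite{KumarAbbas, Mueller00} for the endemic
case. In these works the coverage is assumed to be independent of
time. We remove this assumption and obtain the following answers.
\begin{enumerate}
\item If $A < +\infty$, a nondegenerate constant schedule can be optimal
  only if it vaccinates everybody at the same age, or nobody
  (Theorem~\ref{thm:finite}).
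\item If $A = +\infty$, a nondegenerate constant schedule with two or
  more ages can be optimal only under a reciprocity identity, which
  generically fails (Theorem~\ref{thm:infinite} and
  Corollary~\ref{cor:generic}).
\item For short infections, time dependence can reduce the cost by an
  arbitrarily large factor. Among symmetric kernels, those for which
  it never helps in the limit are exactly the positive semidefinite ones
  (Theorem~\ref{thm:short}).
\end{enumerate}
The first two results require no separability, symmetry or smallness
assumption. They hold both for the nonlinear endemic problem and for the
reproduction number.

\smallskip

Periodic campaigns across age cohorts were advocated by Agur et
al.~\cite{Agur}. Onyango and M\"uller~\cite{OM} optimize periodic
vaccination in a seasonally forced model without age
structure. Almeida, Ducasse and Paparelli~\cite{ADP} allow for general
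time dependent controls in a single outbreak, without births or ageing,
and prove that it is best to vaccinate at once. Closest in spirit is
the work of Belyakov and Veliov~\cite{BV} on age structured
harvesting. By verifying a second order condition numerically, they
show that periodic fishing can outperform constant fishing.

Testing an optimal steady state with sinusoidal perturbations is the
frequency test of Bittanti, Fronza and Guardabassi~\cite{BFG}. Our
reciprocity identity is an analogue of Goh's condition~\cite{Goh} for
singular controls. One implication in the third result relies on the
convexity of the reproduction number for positive semidefinite kernels,
which is known, see Friedland~\cite{Friedland} and Delmas, Dronnier and
Zitt~\cite{DDZ}.

\smallskip

Section~\ref{sec:M} states the results. The optimality conditions
behind the first two are in Section~\ref{sec:A}, and
Section~\ref{sec:P} contains the proofs.

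\section{Constant and Periodic Vaccination}
\label{sec:M}

We call a function \emph{smooth} if it is of class $\mathbf{C^\infty}$
and is bounded together with each of its derivatives. We write $\Cb$ for
the bounded continuous functions on $\left[0,A\right[$, and
$\mean{f} = \liminf_{T\to+\infty} \frac1T \int_0^T f$ for the mean in
time. The standing assumptions are:
\begin{enumerate}[align=left]
\item[\textbf{($\boldsymbol\lambda$)}] $\lambda$ is smooth and $\inf \lambda > 0$.
\item[\textbf{(dr)}] $d_S, d_I, r_I, \varphi$ are smooth non negative
  functions of the age, with $\inf d_S > 0$ and $\inf r_I > 0$.
\item[\textbf{(B)}] The inflows $S_b > 0$ and $I_b \ge 0$ at age $0$ are constant.
\end{enumerate}
For $f \in \Cb$ we set
\begin{displaymath}
  P (a) = S_b \, e^{-\int_0^a d_S} , \qquad
  \sigma_f (a) = P (a) \, e^{-\int_0^a f} , \qquad
  \Gamma (a,b) = e^{-\int_a^b (d_I + r_I)} .
\end{displaymath}

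A \emph{schedule} is a probability measure $\mu$ on the compact interval
$[0,A]$. It is the law of the age at which a newborn is due for
vaccination, where the age $A$ stands for ``never''. A \emph{strategy}
is a measurable family $(\mu_\tau)_{\tau \in \R}$ of schedules, indexed
by the time of birth. The unvaccinated fraction is then
$v (t,a) = \mu_{t-a} (\left]a,A\right])$. Both
policies~\eqref{eq:policies} are of this form. For instance, the first
one corresponds to
$\mu_\tau (\{\bar a_j\}) = \eta_j (\tau + \bar a_j) \prod_{i<j}
\left(1-\eta_i (\tau+\bar a_i)\right)$.

Given a strategy and a force of infection $F$, write
$F_\tau (a) = F (\tau+a,a)$. Integration along characteristics gives
\begin{equation}
  \label{eq:SI}
  \begin{aligned}
    S (\tau+a,a) & = \mu_\tau (\left]a,A\right]) \, \sigma_{F_\tau} (a) \,,
    \\
    I (\tau+a,a) & = I_b \, \Gamma (0,a) + \int_0^a \Gamma (b,a) \, (F S) (\tau+b,b) \dd b \,.
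  \end{aligned}
\end{equation}
A \emph{regime} consists of a strategy and a bounded continuous
$F \ge 0$ on $\R \times \left[0,A\right[$ such that $I$
in~\eqref{eq:SI} satisfies the last equation in~\eqref{eq:SIR}. It is
\emph{periodic}, or \emph{stationary}, if $\mu_\tau$ and $F$ are
both periodic, or both constant, in time. Stationary regimes count as
periodic. We treat two problems together.

In the \emph{endemic problem}, the cost and the effect of a periodic
regime are
\begin{equation}
  \label{eq:CE}
  \cC = \mean{\int_{\left[0,A\right[} \sigma_{F_\tau} \dd \mu_\tau} ,
  \qquad\qquad
  \cE = \mean{\int_0^A \varphi \, I \dd a} .
\end{equation}

In the \emph{elimination problem}, we linearize at the disease free
state: $I_b = 0$ and $\sigma_f$ is replaced by $P$ everywhere, also in
$\cC$. Then $F \mapsto \int_0^A \lambda (\cdot,b) \, I (\cdot,b) \dd b$
is a positive linear operator on periodic functions. The effect $\cE$ is
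its spectral radius $\cR$, the reproduction number of the
strategy~\cite{BG}. Here a regime is a periodic strategy together with a
positive eigenfunction $F$ for $\cR$.

Introduce
\begin{displaymath}
  K (a,b) = \int_b^A \lambda (a,b') \, \Gamma (b,b') \dd b' \,,
  \qquad\quad
  w (b) = \int_b^A \varphi (b') \, \Gamma (b,b') \dd b' \,.
\end{displaymath}
The stationary regimes $(\mu,F)$ are the solutions to
\begin{equation}
  \label{eq:stat}
  \rho \, F = I_b \, K (\cdot,0) + \int_0^A K (\cdot,b) \, v (b) \, F (b) \, \sigma_F (b) \dd b \,,
\end{equation}
where $\rho = 1$ in the endemic problem and $\rho = \cR$ in the
elimination problem. If $F \not\equiv 0$, then $F$ is smooth and
$\inf F > 0$.

\begin{definition}
  \label{def:regular}
  A stationary regime of the elimination problem is \emph{regular} if
  $\mu$ is not a Dirac mass. A stationary regime of the endemic problem
  is \emph{regular} if $F \not\equiv 0$ and:
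  \begin{enumerate}[align=left]
  \item[\textup{\textbf{(R1)}}] the linearization of~\eqref{eq:stat} in
    $F$ is invertible on $\Cb$, so that the regime can be continued to
    nearby schedules;
  \item[\textup{\textbf{(R2)}}] for some $h \in \LL\infty (\mu)$ with
    $\int h \dd\mu = 0$, the derivative of $\cE$ along
    $(1+\theta h)\mu$ at $\theta=0$ is not zero.
  \end{enumerate}
\end{definition}

Condition~\textbf{(R2)} says that moving people among the ages already
in use, ``never'' included, changes the effect at first order. It also
excludes Dirac masses.

\begin{definition}
  A stationary regime $(\mu,F)$ is \emph{improvable} if there are
  periodic regimes $(\mu_\tau, \tilde F)$, with
  $\sup_\tau \norm{\mu_\tau - \mu}_{\mathrm{TV}} + \sup |\tilde F - F|$
  arbitrarily small, whose cost and effect are both strictly smaller
  than those of $(\mu,F)$.
\end{definition}

An improvable regime solves neither of the
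problems~\eqref{eq:problems}, not even locally. The next two theorems
hold for both the endemic and the elimination problem.

\begin{theorem}
  \label{thm:finite}
  If $A < +\infty$, every regular stationary regime is improvable.
\end{theorem}

This result uses the fact that a positive density of individuals leaves
the population at age $A$. Without such a cutoff the leading term is a
different one.

\begin{theorem}
  \label{thm:infinite}
  Let $A = +\infty$ and let $(\mu,F)$ be a regular stationary regime
  which is not improvable. Let $m$ be the function in
  Proposition~\ref{prop:first}, which is positive at the finite points
  of $\spt\mu$. Then, for all finite $a,b \in \spt \mu$,
  \begin{equation}
    \label{eq:goh}
    m (a) \, \lambda (a,b) \, F (b) = m (b) \, \lambda (b,a) \, F (a) \,.
  \end{equation}
  If $a$ and $b$ are positive, this reads
  \begin{equation}
    \label{eq:goh2}
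    d_S (a) \, \lambda (a,b) \, F (b)^2 = d_S (b) \, \lambda (b,a) \, F (a)^2 \,.
  \end{equation}
\end{theorem}

When a regime cannot be improved by stationary ones, the improvement in
both theorems is a sinusoidal modulation on $\spt\mu$. In particular, if
$\mu$ uses finitely many ages, it is achieved by the first policy
in~\eqref{eq:policies}, with the same ages and smooth periodic $\eta_j$.

Stationary regimes depend on $\lambda$ only through $K$,
while~\eqref{eq:goh} involves $\lambda$ itself. This is why the identity
is exceptional.

\begin{corollary}
  \label{cor:generic}
  Let $A=+\infty$ and let $(\mu,F)$ be a regular stationary regime with
  two distinct finite ages $a_1, a_2$ in $\spt\mu$.
  \begin{enumerate}
  \item For a smooth $\xi \ge 0$, replace $r_I$, $\varphi$ and
    $\lambda (a,b)$ by $r_I + \xi$, $\varphi + w \, \xi$ and
    $\lambda (a,b) + K (a,b) \, \xi (b)$. All stationary regimes, their
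    costs and their effects are unchanged. The regime $(\mu,F)$ is
    improvable for every $\xi$ outside a hyperplane
    $c_1 \, \xi (a_1) + c_2 \, \xi (a_2) = c_3$, with $c_1 c_2 \ne 0$.
  \item In the elimination problem, let
    $\lambda (a,b) = \beta_1 (a) \, \beta_2 (b)$ and let
    $d_I + r_I - \beta_2'/\beta_2$ be strictly monotone. Then $(\mu,F)$
    is improvable.
  \end{enumerate}
\end{corollary}

For example, if infectivity and recovery do not depend on age and the
mortality $d_I$ is strictly increasing, no two--age strategy is optimal.

\begin{remark}
  \rm The exceptional case does occur. In item 2, let instead $\beta_2$
  and $d_I+r_I$ be constant. Then $Y = \int I \dd a$ solves
  $Y' = \left(\cR^{-1} \beta_2 \int \beta_1 P \, v \dd a - d_I -
    r_I\right) Y$. Averaging $Y'/Y$ shows that a periodic regime has the
  same cost and the same $\cR$ as its mean schedule.
\end{remark}

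The results above are local and the gains they provide may be small. We
now compare the global optima for infections that are short with respect
to the life span. Let $A=+\infty$ and, in the endemic problem, replace
\begin{equation}
  \label{eq:scaling}
  \lambda \mbox{ by } \lambda / \epsilon \,, \qquad
  r_I \mbox{ by } r_I/\epsilon \,, \qquad
  I_b \mbox{ by } \epsilon \,.
\end{equation}
The small inflow of infected individuals keeps reintroducing the disease.
Call $V_\epsilon$ the infimum, over all regimes, periodic or not, of the
mean over $\tau$ of the doses plus the infections in the cohort born at
time $\tau$. Call $V_\epsilon^{\rm st}$ the same infimum over stationary
regimes.

For a non negative $s \in \LL1 (\R^+)$, let $\varrho (s)$ be the
spectral radius on $\Cb$ of
$(T_s \chi) (b) = \int_0^{+\infty} \chi (a) \, s (a) \, \lambda (a,b)
\dd a$. We say that a strategy is \emph{protective} if
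$\varrho \left(P \, v (t,\cdot) / r_I\right) \le 1$ for all $t$, that
is, if herd immunity holds at all times. Let $V_0$ be the infimum of
$\big\langle\int_{\R^+} P \dd\mu_\tau\big\rangle$ over protective
strategies, and $V_0^{\rm st}$ the infimum over the constant ones.

\begin{theorem}
  \label{thm:short}
  Let $A=+\infty$.
  \begin{enumerate}
  \item As $\epsilon \to 0$, we have
    $|V_\epsilon - V_0| + |V^{\rm st}_\epsilon - V^{\rm st}_0| =
    O\big(\sqrt{\epsilon \, |\ln\epsilon|}\big)$.
  \item Let $\lambda$ be symmetric. Then $V_0 = V_0^{\rm st}$ for all
    rates satisfying~\textup{\textbf{(dr)}} if and only if $\lambda$ is
    positive semidefinite, that is,
    $\iint \lambda (a,b) \, u (a) \, u (b) \dd a \dd b \ge 0$ for all
    $u \in \LL1 (\R^+)$.
  \item For every $\kappa > 0$ there are a kernel and constant rates
    such that $V_0 < \kappa \, V_0^{\rm st}$.
  \end{enumerate}
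  The strict inequalities in items 2 and 3 are obtained with periodic
  vaccination at birth.
\end{theorem}

Replacing $\lambda$ by $\beta_1 (a) \, \lambda (a,b) \, \beta_2 (b)$
amounts to replacing $\varrho (s)$ by $\varrho (\beta_1 \beta_2 s)$.
Hence $V_0 = V_0^{\rm st}$ also for these modifications of positive
semidefinite kernels, and in particular for separable kernels.

\begin{remark}
  \rm We do not determine the optimal time dependent strategy, and
  Theorem~\ref{thm:infinite} does not decide the case of partial
  coverage at a single age. As is customary in periodic control, we
  compare regimes without discussing their stability.
\end{remark}

\section{Analytic Results}
\label{sec:A}

Theorems~\ref{thm:finite} and~\ref{thm:infinite} are consequences of an
expansion of the second variation at high frequency. In this section
$(\mu,F)$ is a regular stationary regime of either problem,
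$\sigma = \sigma_F$, and $\rho$ is as in~\eqref{eq:stat}. Given a
function $q$, we set, for $f \in \Cb$ near $F$ and $x \in [0,A]$,
\begin{displaymath}
  G (f,x) = \one_{x<A} \, \sigma_f (x) + \int_0^x q \, f \, \sigma_f \dd a \,,
  \qquad\qquad
  \Phi (x) = G (F,x) \,.
\end{displaymath}
Thus $\Phi (x)$ is the expected cost of individuals due for vaccination
at age $x$, when an infection at age $a$ is worth $q (a)$ doses. We
denote by $D$ the derivative with respect to $f$.

\begin{proposition}
  \label{prop:first}
  Assume that $(\mu,F)$ cannot be improved by stationary regimes. Then
  there are $\alpha \ge 0$, a functional $y \in \Cb^*$ and a smooth
  $q$, depending on $\lambda, d_I, r_I, \varphi$ only through $K$ and
  $w$, with the following properties.
  \begin{enumerate}
  \item We have $y = \int DG (F,x) \dd\mu (x)$. Every periodic regime
    $(\mu_\tau, \tilde F)$, with $\tilde F$ suitably normalized in the
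    elimination problem, satisfies
    \begin{equation}
      \label{eq:lagr}
      \cC + \alpha \, \cE =
      \mbox{\rm const} + \mean{\int G (\tilde F_\tau, x) \dd\mu_\tau (x)} - y \big(\langle \tilde F\rangle\big) \,.
    \end{equation}
  \item The measure $\mu$ is concentrated on the minimum points of
    $\Phi$. Set $m = q-1$ in the endemic problem and $m=q$ in the
    elimination problem. Then $m \, F \ge d_S$ on
    $\spt\mu \setminus \{A\}$, with equality at positive ages.
  \item There is a smooth $n$ such that
    $DG (F,x) [f] = \int_0^x n \, f \dd a$ for $\mu$--a.e.~$x$. We have
    $n = m \, \sigma$ on $\spt\mu \setminus\{A\}$, and $n (A) = 0$ if
    $\mu (\{A\}) > 0$. If $+\infty \in \spt\mu$, then $n$ and its
    derivatives decay exponentially.
  \end{enumerate}
\end{proposition}

Below, $\norm{\gamma}$ is the norm in $\LL2 (\mu;\mathbb{C})$.

\begin{theorem}
  \label{thm:second}
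  In the setting of Proposition~\ref{prop:first}, there is $\omega_*$
  with the following property. Let $\omega \ge \omega_*$ and
  $\gamma \in \LL\infty (\mu;\mathbb{C})$, with $\int\gamma \dd\mu = 0$.
  For small $\theta$, the strategies
  \begin{displaymath}
    \mu_\tau = \left(1 + \theta \Re (\gamma \, e^{i\omega\tau})\right) \mu
  \end{displaymath}
  carry periodic regimes along which $\cC + \alpha \, \cE$ changes by
  $\theta^2 Q (\omega,\gamma) + O (\theta^3)$. If
  $Q (\omega,\gamma) < 0$, then $(\mu,F)$ is improvable. Moreover, the
  following expansions hold uniformly in $\omega$ and $\gamma$.

  If $A < +\infty$ and $\Theta (x) = \int_x^A \Gamma (b,A) \, F (b) \, \sigma (b) \dd b$, then
  \begin{equation}
    \label{eq:Qfinite}
    2 \rho \, \omega^2 \, Q =
    - \Re \left[
      \int \bar\gamma (x) \, n (x) \, \lambda (x,A) \, e^{-i\omega (A-x)} \dd\mu (x)
      \int \gamma \, \Theta \dd\mu
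    \right]
    + O \left(\frac{\norm{\gamma}^2}{\omega}\right) .
  \end{equation}

  If $A = +\infty$ and $g (x) = \gamma (x) \, e^{-i\omega x}$, then
  \begin{equation}
    \label{eq:Qinfinite}
    2\rho \, \omega^3 \, Q =
    \Im \iint_{\R^+\times\R^+} \bar g (x) \, n (x) \, \lambda (x,x') \, F (x') \, \sigma (x') \, g (x') \dd\mu (x) \dd\mu (x')
    + O \left(\frac{\norm{\gamma}^2}{\omega}\right) .
  \end{equation}
\end{theorem}

\section{Proofs}
\label{sec:P}

The letters $c, C$ denote positive constants that may change from line
to line. We fix $d_0 > 0$ below $d_S$ and $r_I$.

\subsection{Preliminary Properties of Kernels and Hermitian Forms}

We use Jentzsch's theorem in the following form, see~\cite{Birkhoff}. Let
$b \mapsto k (\cdot,b)$ be bounded and continuous with values in $\Cb$,
with $0 < k (a,b) \le C \, k (a',b)$ for all $a,a',b$. Let $s \ge 0$ be
integrable and not zero. Then
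$f \mapsto \int k (\cdot,b) \, s (b) \, f (b) \dd b$ is compact on
$\Cb$. Its spectral radius is a positive, algebraically simple
eigenvalue, with a positive eigenfunctional and an eigenfunction bounded
away from zero.

Recall also that if $T$ is a positive operator, $\inf \chi > 0$ and
$c_1 \chi \le T\chi \le c_2 \chi$, then the spectral radius of $T$ lies
in $[c_1,c_2]$. Set
$\norm{s}_* = \sup \{\int s \, \zeta \colon |\zeta| \le 1,\ |\zeta'| \le
1\}$, so that $\norm{s}_* \le \norm{s}_{\LL1}$.

\begin{lemma}
  \label{lem:rho}
  The map $\varrho$ is monotone and positively homogeneous. For every
  $s$ there is a smooth $\chi$ with $T_s \chi = \varrho (s) \chi$,
  $c \le \chi \le 1$ and $|\chi'| \le C$. Moreover,
  $|\varrho (s) - \varrho (s')| \le C \norm{s-s'}_*$. The constants
  depend only on $\lambda$. If $\lambda$ is symmetric and positive
  semidefinite, then $\varrho$ is convex.
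\end{lemma}

\begin{proof}
  If $s=0$, take $\chi=1$. Otherwise, take the positive eigenfunction
  with $\sup\chi=1$. Its bounds follow from the eigenvalue equation
  and~\textbf{($\boldsymbol\lambda$)}. They imply
  $|T_{s'} \chi - \varrho (s) \chi| \le C \norm{s-s'}_* \chi$, whence the
  Lipschitz estimate.

  We recall the proof of convexity, see~\cite{DDZ, Friedland}. Write
  $\Lambda u = \int \lambda (\cdot,b) \, u (b) \dd b$. The operator $T_s$
  is self adjoint on $\LL2 (s \dd a)$, with largest eigenvalue
  $\varrho (s)$. For $f = \Lambda u$, the Cauchy--Schwarz inequality for
  the form defined by $\lambda$ gives
  \begin{displaymath}
    \left(\int s f^2\right)^2 \le \int s f \, \Lambda (sf) \int u \, \Lambda u
    \le \varrho (s) \int s f^2 \int u \, \Lambda u \,,
  \end{displaymath}
  with equality for $u = s\chi$. Hence
  $\varrho (s) = \sup \{\int s \, (\Lambda u)^2 \colon \int u \, \Lambda u
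  \le 1\}$ is a supremum of linear functionals.
\end{proof}

\begin{lemma}
  \label{lem:herm}
  Let $\mu$ be a probability measure and $M$ a bounded real kernel. Set
  \begin{displaymath}
    H (g) = \Im \iint \bar g (x) \, M (x,x') \, g (x') \dd\mu (x) \dd\mu (x') \,.
  \end{displaymath}
  Let $z$ be measurable, with $|z|=1$ and $z^2$ not $\mu$--a.e.~constant.
  Assume that there are $\epsilon_k \to 0$ such that, for all large
  $k \in \mathbb{N}$, $H (g) \ge -\epsilon_k \norm{g}^2$ whenever $g$ is
  bounded and $\int g \, z^k \dd\mu = 0$. Then $M (x,x') = M (x',x)$
  almost everywhere.
\end{lemma}

\begin{proof}
  Let $B$ be the antisymmetric complex bilinear form on $\LL2 (\mu)$
  with kernel $M (x,x') - M (x',x)$. Then $H (g) = B (\bar g,g) / (2i)$,
  so that $H (\bar g) = -H (g)$. Since $B$ is compact, $H$ is weakly
  sequentially continuous.

  Let $u$ be a weak limit point of $z^k$ as $k \to +\infty$. Applying
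  the assumption to $g - \bar z^k \int g \, z^k \dd\mu$, passing to the
  limit and using the density of bounded functions, we get
  \begin{equation}
    \label{eq:Hu}
    H \left(g - \bar u \int g \, u \dd\mu\right) \ge 0
    \qquad \mbox{ for all } g \in \LL2 (\mu) \,.
  \end{equation}
  If $\norm{u} < 1$ for some $u$, the argument of $H$ in~\eqref{eq:Hu}
  ranges over all $\LL2 (\mu)$. Then $H \ge 0$, so $H=0$ by conjugation,
  and $B=0$.

  Otherwise, some subsequence $z^{k_j}$ converges strongly, and we may
  assume that $k_{j+1} - k_j \to +\infty$. Then
  $z^{k_{j+1}-k_j \pm 1} \to z^{\pm1}$, so both $z$ and $\bar z$ are limit
  points. By~\eqref{eq:Hu}, $H \ge 0$ on the hyperplane
  $U = \{g \colon \int g \, z \dd\mu = 0\}$ and on its conjugate
  $\bar U$. Hence $H=0$ on $U$, and $B (\bar U, U) = 0$ by polarization.
  As $z^2$ is not constant, $U \ne \bar U$. Thus
  $\LL2 (\mu) = (U \cap \bar U) \oplus \mathbb{C} g_0 \oplus \mathbb{C}
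  \bar g_0$ for some $g_0 \in U$. By antisymmetry and $B (\bar U,U)=0$, the
  form $B$ vanishes on every pair of these summands.
\end{proof}

\subsection{Proofs Related to Section~\ref{sec:A} -- About the Optimality Conditions}

Let $L_0$ be the derivative in $F$ of the right hand side
of~\eqref{eq:stat}. In the elimination problem, let $y_0$ be the
positive eigenfunctional of $L_0$ with $y_0 (F) = 1$. We normalize all
eigenfunctions by $y_0 (\langle \tilde F\rangle) = 1$.

\begin{proofof}{Proposition~\ref{prop:first}}
  By~\textbf{(R1)}, or by the simplicity of $\cR$, the Implicit Function
  Theorem applies to~\eqref{eq:stat}. Thus $\cC$ and $\cE$ are analytic
  functions of the schedule near $\mu$, in the total variation
  norm. Call $\cC'$ and $\cE'$ their differentials at $\mu$. In the
  elimination problem, $\cE'$ is integration against
  $x \mapsto \int_0^x y_0 \left(K (\cdot,b)\right) P (b) \, F (b) \dd b$.
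  This function is strictly increasing and $\mu$ is not a Dirac mass,
  so~\textbf{(R2)} holds in this case too. We fix $h$ as
  in~\textbf{(R2)}, with $\cE' (h\mu) = 1$.

  As $\nu$ varies among all schedules, the pairs
  $\left(\cC' (\nu-\mu), \cE' (\nu-\mu)\right)$ form a convex set, which
  by assumption misses the open negative quadrant. So there are
  $\alpha_0, \alpha \ge 0$, not both zero, with
  $(\alpha_0 \cC' + \alpha \cE') (\nu-\mu) \ge 0$ for all $\nu$. The
  directions $\pm h\mu$ give $\alpha_0 \, \cC' (h\mu) + \alpha = 0$. Hence
  $\alpha_0 > 0$, and we may take
  \begin{equation}
    \label{eq:alpha}
    \alpha_0 = 1 \,, \qquad \alpha = - \cC' (h\mu) \,.
  \end{equation}

  \emph{Item 1.} Average~\eqref{eq:SI} over a period. In the endemic
  problem we obtain, with $J = \langle \tilde F S\rangle$,
  \begin{displaymath}
    \langle\tilde F\rangle = I_b \, K (\cdot,0) + \int_0^A K (\cdot,b) \, J (b) \dd b \,,
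    \qquad\quad
    \cE = I_b \, w (0) + \int_0^A w \, J \dd b \,.
  \end{displaymath}
  For any bounded $q$, Fubini's Theorem gives
  $\cC + \int q J = \big\langle\int G (\tilde F_\tau,x)
  \dd\mu_\tau\big\rangle$. Hence~\eqref{eq:lagr} holds for any $y$, provided
  $q (b) = \alpha \, w (b) + y \left(K (\cdot,b)\right)$. Let $y_1$ be the
  derivative at $F$ of
  $f \mapsto \int_{\left[0,A\right[} \sigma_f \dd\mu + \alpha \int w \, v
  \, f \, \sigma_f$, and choose $y = y_1 \circ (\mathrm{Id} - L_0)^{-1}$.
  Then $\int DG (F,x) \dd\mu = y_1 + y \circ L_0 = y$.

  In the elimination problem, averaging shows that the effect of a
  periodic regime is $\int y_0 \left(K (\cdot,b)\right) J (b) \dd b$. We
  take $q (b) = \alpha \, y_0 \left(K (\cdot,b)\right)$ and
  $y = \alpha \, y_0 \circ L_0 = \alpha \rho \, y_0$. The last term
  in~\eqref{eq:lagr} is then constant, and item 1 follows.

  In both cases $q$ is smooth, since $b \mapsto K (\cdot,b)$ is smooth
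  with values in $\Cb$. Moreover, $q (A) = 0$ if $A<+\infty$.

  \emph{Item 2.} By item 1, the variation of $F$ drops out of the
  derivative of~\eqref{eq:lagr}. Therefore
  $\int \Phi \dd (\nu-\mu) = (\cC' + \alpha\cE') (\nu-\mu) \ge 0$ for all
  $\nu$. This means that $\Phi \ge \Phi_0 := \int\Phi\dd\mu$, with equality
  $\mu$--a.e. On $\left[0,A\right[$ the function $\Phi$ is smooth and
  $\Phi' = (mF - d_S) \, \sigma$, which gives item 2.

  \emph{Item 3.} In the elimination problem, $n = q P$. In the endemic
  problem,
  \begin{align*}
    DG (F,x) [f]
    & = \int_0^x f (b) \left[ q (b) \, \sigma (b) - \one_{x<A} \, \sigma (x) - \int_b^x q F \sigma \right] \dd b
    \\
    & = \int_0^x f (b) \left[ q (b) \, \sigma (b) + \int_0^b q F \sigma - \Phi (x) \right] \dd b \,.
  \end{align*}
  So we take $n (b) = q (b) \, \sigma (b) + \int_0^b q F \sigma - \Phi_0$.
  For $b<A$ this equals $m (b) \, \sigma (b) + \Phi (b) - \Phi_0$, while
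  $n (A) = \Phi (A) - \Phi_0$. If $+\infty \in \spt\mu$, then
  $\Phi (+\infty) = \Phi_0$ by continuity, and
  $n (b) = q (b) \, \sigma (b) - \int_b^{+\infty} q F \sigma$ decays
  exponentially with its derivatives.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:second}}
  \paragraph{The periodic regimes.}
  With $h$ as in the previous proof, consider the two parameter family
  \begin{equation}
    \label{eq:two}
    \mu_\tau = \left(1 + \theta \Re (\gamma \, e^{i\omega\tau}) + \theta' h\right) \mu \,.
  \end{equation}
  We look for $\tilde F$ in the Banach space $X$ of real functions
  $\sum_{k\in\mathbb{Z}} f_k (a) \, e^{ik\omega t}$, with norm
  $\sum_k \norm{f_k}_{\Cb}$. By~\eqref{eq:SI}, an incidence
  $\tilde F S = j (a) \, e^{i\omega t}$ produces the force of infection
  $(K_\omega j) (a) \, e^{i\omega t}$, where
  \begin{displaymath}
    K_\omega j = \int_0^A j (b) \int_b^A \lambda (\cdot,b') \, \Gamma (b,b') \, e^{-i\omega (b'-b)} \dd b' \dd b \,.
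  \end{displaymath}
  An integration by parts in $b'$ shows that, for all real $\omega$,
  \begin{equation}
    \label{eq:Kw}
    \norm{K_\omega j}_{\mathbf{C^2}} \le \frac{C}{1+|\omega|} \, \norm{j}_{\LL1} \,.
  \end{equation}
  For fixed $a$, the function
  $t \mapsto \int_0^a (\tilde F - F) (t-a+b,b) \dd b$ has norm at most
  $a \, \|\tilde F - F\|_X$ in the algebra of absolutely convergent
  Fourier series. Since $P (a) \le S_b \, e^{-d_0 a}$, we may expand the
  exponential in~\eqref{eq:SI} for $\|\tilde F-F\|_X < d_0/2$. Together
  with~\eqref{eq:Kw}, this shows that
  $(\theta,\theta',\tilde F) \mapsto \int \lambda \, I$ is analytic near
  $(0,0,F)$, with values in $X$. Its derivative in $\tilde F$ acts on
  the $k$--th mode as $L_{k\omega}$, where
  \begin{displaymath}
    L_\omega f = K_\omega j \,, \qquad
    j (a) = v (a) \, \sigma (a) \left( f (a) - F (a) \int_0^a f (b) \, e^{-i\omega (a-b)} \dd b \right) ,
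  \end{displaymath}
  and the last integral is absent in the elimination
  problem. By~\eqref{eq:Kw},
  \begin{equation}
    \label{eq:Lw}
    \norm{L_\omega f}_{\mathbf{C^2}} \le \frac{C}{1+|\omega|} \, \norm{f}_{\Cb} \,.
  \end{equation}
  So, for $\omega \ge \omega_*$, the operators $\rho - L_{k\omega}$ with
  $k\neq0$ have uniformly bounded inverses. On the mode $k=0$ we
  use~\textbf{(R1)}. In the elimination problem we instead add $\cR$ as an
  unknown and the normalization as an equation, and use the simplicity of
  the eigenvalue.

  The Implicit Function Theorem now gives $\tilde F$, analytic in
  $(\theta,\theta')$. It is bounded away from zero, as $F$ is. In
  particular, in the elimination problem the eigenvalue so obtained is
  the spectral radius.

  \paragraph{Improving cost and effect together.}
  The terms of first order in $\theta$ are multiples of
  $e^{\pm i\omega t}$ and have zero mean. Take $\theta' = s\,\theta^2$.
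  By~\eqref{eq:alpha}, the cost and the effect change by
  \begin{displaymath}
    \theta^2 \, (Q_\cC - \alpha \, s) + O (\theta^3)
    \qquad\mbox{ and }\qquad
    \theta^2 \, (Q_\cE + s) + O (\theta^3)
  \end{displaymath}
  for some numbers $Q_\cC$ and $Q_\cE$, and $Q = Q_\cC + \alpha \, Q_\cE$.
  If $Q<0$, both coefficients are negative for $s$ slightly smaller than
  $-Q_\cE$. Hence $(\mu,F)$ is improvable.

  \paragraph{The first order response.}
  Let now $\theta'=0$ and write
  $\tilde F = F + \theta \Re (f e^{i\omega t}) + O (\theta^2)$. The
  variation of $v$ is
  $-\theta \Re \big(e^{i\omega (t-a)} \int_{[0,a]} \gamma\dd\mu\big)$,
  because $\gamma$ has zero mean. Therefore $\rho f = L_\omega f + f^o$,
  where
  \begin{displaymath}
    f^o (a) = - \int \gamma (x) \int_x^A \lambda (a,b) \, j_x (b) \, e^{-i\omega b} \dd b \dd\mu (x) \,,
    \qquad
    j_x (b) = \int_x^b \Gamma (b',b) \, F (b') \, \sigma (b') \dd b' \,.
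  \end{displaymath}
  Note that $j_x (x) = 0$ and $j_x' (x) = F (x) \, \sigma (x)$. Each
  derivative of $j_x$ is $O (e^{-d_0 b/2})$, uniformly in $x$. Let $p=1$
  if $A<+\infty$, and $p=2$ if $A=+\infty$. We integrate by parts $p+1$
  times in $b$ and use~\eqref{eq:Lw}. Up to an error
  $O (\omega^{-p-1} \norm{\gamma})$ in $\mathbf{C^2}$, we find
  \begin{equation}
    \label{eq:f}
    \rho \, f (a) =
    \begin{cases}
      \displaystyle \frac{e^{-i\omega A}}{i\omega} \, \lambda (a,A) \int \gamma \, \Theta \dd\mu
      & \mbox{ if } A<+\infty \,,
      \\[12pt]
      \displaystyle \frac{1}{\omega^2} \int_{\R^+} \lambda (a,x') \, F (x') \, \sigma (x') \, g (x') \dd\mu (x')
      & \mbox{ if } A=+\infty \,.
    \end{cases}
  \end{equation}
  In particular, $\norm{f}_{\mathbf{C^2}} \le C \, \omega^{-p} \norm{\gamma}$.

  \paragraph{The second variation.}
  Along a cohort,
  $\tilde F_\tau = F + \theta \Re (u \, e^{i\omega\tau}) + O (\theta^2)$,
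  with $u (a) = f (a) \, e^{i\omega a}$. Expand~\eqref{eq:lagr}. The term
  $\int\Phi \dd (\mu_\tau-\mu)$ vanishes, since $\Phi$ is
  $\mu$--a.e.~constant. The mean of
  $\int DG (F,x) [\tilde F_\tau - F] \dd\mu$ cancels
  $y (\langle\tilde F\rangle - F)$. What is left gives
  \begin{equation}
    \label{eq:Q}
    Q = \frac12 \Re \int \bar\gamma (x) \int_0^x n (b) \, f (b) \, e^{i\omega b} \dd b \dd\mu (x)
    + \frac14 \int D^2 G (F,x) [u,\bar u] \dd\mu (x) \,.
  \end{equation}
  In the elimination problem $D^2G=0$. In the endemic problem, with
  $U (a) = \int_0^a u$,
  \begin{displaymath}
    D^2 G (F,x) [u,\bar u] = \one_{x<A} \, \sigma (x) \, |U (x)|^2
    + \int_0^x q \, \sigma \left(F \, |U|^2 - 2 \Re (u \, \bar U)\right) \dd a \,.
  \end{displaymath}
  Since $|U (a)| \le C \, (1+a) \norm{f}_{\mathbf{C^2}} / \omega$, the last
  term in~\eqref{eq:Q} is $O (\omega^{-2p-1} \norm{\gamma}^2)$, and
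  $2p+1 \ge p+2$.

  In the first term of~\eqref{eq:Q} we integrate by parts twice in $b$.
  By item 3 of Proposition~\ref{prop:first}, the errors are uniform in
  $x \in \spt\mu$: either this set is bounded, or $n$ decays
  exponentially. The leading boundary term at $b=0$ disappears because
  $\int\bar\gamma\dd\mu = 0$. Hence
  \begin{displaymath}
    Q = \frac12 \Re \frac{1}{i\omega} \int_{\R^+} \bar\gamma (x) \, n (x) \, f (x) \, e^{i\omega x} \dd\mu (x)
    + O \left(\omega^{-p-2} \norm{\gamma}^2\right) .
  \end{displaymath}
  Inserting~\eqref{eq:f}, we obtain~\eqref{eq:Qfinite}
  and~\eqref{eq:Qinfinite}.
\end{proofof}

\subsection{Proofs Related to Section~\ref{sec:M} -- About Improvable Regimes}

\begin{proofof}{Theorem~\ref{thm:finite}}
  We may assume that Proposition~\ref{prop:first} applies. The function
  $\zeta (x) = n (x) \, \lambda (x,A)$ is then positive at
  $\mu$--a.e.~$x<A$, and $\zeta (A) \, \mu (\{A\}) = 0$. Let $u$ and
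  $u_\omega$ be obtained from $\Theta (x)$ and from
  $\zeta (x) \, e^{-i\omega (A-x)}$ by subtracting their integrals with
  respect to $\mu$. Since $\Theta$ is strictly decreasing and $\mu$ is not a
  Dirac mass, $u \ne 0$. Set
  \begin{displaymath}
    Z_\omega = \int u (x) \, \zeta (x) \, e^{-i\omega (A-x)} \dd\mu (x) \,,
    \qquad\quad
    \gamma = u + \kappa \, u_\omega \,,
  \end{displaymath}
  with $\kappa>0$. The square bracket in~\eqref{eq:Qfinite} equals
  \begin{displaymath}
    \big(Z_\omega + \kappa \norm{u_\omega}^2\big) \big(\norm{u}^2 + \kappa \, Z_\omega\big)
    = \norm{u}^2 Z_\omega + \kappa \, \big(\norm{u}^2 \norm{u_\omega}^2 + Z_\omega^2\big) + O (\kappa^2) \,,
  \end{displaymath}
  uniformly in $\omega$. Average over $\omega \in [0,\Omega]$ and let
  $\Omega\to+\infty$. The means of $Z_\omega$ and $Z_\omega^2$ tend to
  $0$, because $u \, \zeta \, \mu$ has no atom at $A$. The mean of
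  $\norm{u_\omega}^2$ tends to
  \begin{displaymath}
    \int \zeta (x)^2 \left(1 - \mu (\{x\})\right) \dd\mu (x) > 0 \,.
  \end{displaymath}
  So, for a fixed small $\kappa$, the real part of the bracket exceeds a
  positive constant along a sequence $\omega\to+\infty$. As $\norm{\gamma}$
  stays bounded, \eqref{eq:Qfinite} gives $Q (\omega,\gamma)<0$ for some
  $\omega\ge\omega_*$, and Theorem~\ref{thm:second} applies.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:infinite}}
  Let $a \ne b$ be finite points of $\spt\mu$. Choose $\omega_0>0$ with
  $e^{2i\omega_0 a} \ne e^{2i\omega_0 b}$. For finite $x,x'$ set
  $z (x) = e^{i\omega_0 x}$ and
  $M (x,x') = n (x) \, \lambda (x,x') \, F (x') \, \sigma (x')$. Set
  $z (+\infty) = 1$, and $M=0$ if one of its arguments is infinite.

  By Theorem~\ref{thm:second}, $Q (k\omega_0, g\,z^k) \ge 0$ for all
  large $k$ and all bounded $g$ with $\int g \, z^k \dd\mu = 0$.
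  By~\eqref{eq:Qinfinite}, Lemma~\ref{lem:herm} applies with
  $\epsilon_k = C/k$. Hence $M$ is symmetric almost everywhere and, by
  continuity, $M (a,b) = M (b,a)$. Since $n = m \, \sigma$ at $a$ and
  $b$, this is~\eqref{eq:goh}. At positive ages of the support
  $m = d_S/F$, which gives~\eqref{eq:goh2}.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:generic}}
  The functions $K$ and $w$ are the only bounded solutions to
  $\partial_b K = (d_I+r_I) K - \lambda$ and
  $w' = (d_I+r_I) w - \varphi$. They still solve these equations after the
  substitution in item 1, so they are unchanged, and so is the whole
  stationary problem. If $(\mu,F)$ can be improved by stationary
  regimes, this is true for every $\xi$. Otherwise $m$ does not depend on
  $\xi$, and~\eqref{eq:goh} becomes
  \begin{align*}
    & m (a_1) \, F (a_2) \big(\lambda (a_1,a_2) + K (a_1,a_2) \, \xi (a_2)\big)
    \\
    & \qquad = m (a_2) \, F (a_1) \big(\lambda (a_2,a_1) + K (a_2,a_1) \, \xi (a_1)\big) \,.
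  \end{align*}
  Since $m$, $F$ and $K$ are positive at these points, item 1 follows.

  In item 2, suppose that the regime is not improvable. Then $F$ is a
  positive multiple of $\beta_1$, and $m$ is a positive multiple of
  $\beta_2 \, \Delta$, where
  \begin{displaymath}
    \Delta (a) = \int_0^{+\infty} \exp \left(- \int_a^{a+s} \left(d_I + r_I - \beta_2'/\beta_2\right)\right) \dd s \,.
  \end{displaymath}
  So~\eqref{eq:goh} reduces to $\Delta (a_1) = \Delta (a_2)$. This is
  impossible, because $\Delta$ is strictly monotone.
\end{proofof}

\subsection{Proofs Related to Section~\ref{sec:M} -- About Short Infections}

\begin{proofof}{Theorem~\ref{thm:short}}
  \paragraph{Item 1.}
  Set $\ell = \sqrt{\epsilon \, |\ln\epsilon|}$. Constants do not depend
  on $\epsilon$, which is small. The symbols $\lambda$ and $r_I$ denote
  the functions before the scaling~\eqref{eq:scaling}.

  For every $F \ge 0$, \eqref{eq:SI} gives
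  $0 \le I (t,a) \le (S_b+1) \, e^{-d_0 a}$. Hence
  $F \mapsto \epsilon^{-1}\int\lambda \, I$ maps a set
  $\{0 \le F \le C/\epsilon\}$ of continuous functions into itself. It is
  continuous for the locally uniform convergence and, by the equation
  for $I$, its range is equi--Lipschitz. By the Schauder--Tychonoff
  Theorem, every strategy carries a regime. In the same way, every constant
  strategy carries a stationary regime.

  Every newborn is vaccinated, is infected, or dies susceptible. So the
  doses plus the infections in the cohort $\tau$ amount to
  $S_b - \int d_S (a) \, S (\tau+a,a) \dd a$. Similarly,
  \begin{equation}
    \label{eq:doses}
    \int_{\R^+} P \dd\mu_\tau = S_b - \int_0^{+\infty} d_S (a) \, P (a) \, v (\tau+a,a) \dd a \,.
  \end{equation}
  Both $S$ and $Pv$ are bounded by $P$ and are non increasing along
  characteristics. Therefore, for $t \le t'$ and $\zeta \ge 0$ bounded and
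  Lipschitz,
  \begin{equation}
    \label{eq:onesided}
    \int \zeta \, S (t',\cdot) \le \int \zeta \, S (t,\cdot) + C \norm{\zeta}_{\mathbf{C^{0,1}}} (t'-t) \,,
  \end{equation}
  and the same holds for $Pv$.

  Given a profile $0 \le s \le P$, let $\chi$ be the eigenfunction of
  Lemma~\ref{lem:rho} for $s/r_I$. Put $\psi = \chi / r_I$ and
  $Y (t) = \int \psi \, I (t,\cdot)$. Then $c \le \psi \le C$,
  $|\psi'| \le C$ and $Y \le C$. By~\eqref{eq:SIR},
  \begin{equation}
    \label{eq:Y}
    \begin{aligned}
      Y' = \epsilon \, \psi (0) + \frac1\epsilon \int \Big[
      & \big(\varrho (s/r_I) - 1\big) \, \chi (b) + O (\epsilon)
      \\
      & + \int \psi (a) \big(S (t,a) - s (a)\big) \lambda (a,b) \dd a \Big] I (t,b) \dd b \,.
    \end{aligned}
  \end{equation}
  Below, $M$ is a large constant.

  \emph{Lower bound.} We claim that every regime satisfies
  $\varrho \left(S (t_0,\cdot)/r_I\right) \le 1 + M\ell$ for all $t_0$.
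  If not, take $s = S (t_0,\cdot)$. By~\eqref{eq:onesided}
  and~\eqref{eq:Y}, for $M$ large enough,
  \begin{displaymath}
    Y' \ge c \, \epsilon + \frac{4\ell}{\epsilon} \, Y
    \qquad \mbox{ on } [t_0-\ell,t_0] \,.
  \end{displaymath}
  Then $Y (t_0-\ell/2) \ge c\,\epsilon\,\ell$, and
  $Y (t_0) \ge c \, \epsilon \, \ell \, e^{2\ell^2/\epsilon} = c \, \ell /
  \epsilon$. For small $\epsilon$ this contradicts $Y \le C$.

  By the claim, $S / \left((1+M\ell) P\right)$ is the unvaccinated fraction
  of a protective strategy. By~\eqref{eq:doses}, in each cohort this
  strategy uses at most $S_b M \ell$ more doses than the doses plus
  infections of the regime. Thus $V_0 \le V_\epsilon + C\ell$.

  \emph{Upper bound.} Take a protective strategy and multiply its
  unvaccinated fraction by $1-M\ell$. By~\eqref{eq:doses}, this adds at
  most $S_b M \ell$ doses per cohort. Call $v$ the new fraction and
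  consider any regime for it. Fix $t_0$ and take $s = P \, v (t_0,\cdot)$.
  Since $S \le Pv$, \eqref{eq:onesided} and~\eqref{eq:Y} give, for $M$
  large enough,
  \begin{displaymath}
    Y' \le C \epsilon - \frac{\ell}{\epsilon} \, Y
    \qquad \mbox{ on } [t_0,t_0+\ell] \,.
  \end{displaymath}
  Hence
  $\norm{I (t_0+\ell)}_{\LL1} \le C \epsilon \norm{I (t_0)}_{\LL1} + C
  \epsilon^2/\ell$. Taking the supremum over $t_0 \in \R$, we get
  $\norm{I (t)}_{\LL1} \le C\epsilon^2/\ell$ for all $t$. So
  $F \le C\epsilon/\ell \le C\ell$, and each cohort suffers at most $C\ell$
  infections. As $\sigma_{F_\tau} \le P$, we conclude that
  $V_\epsilon \le V_0 + C\ell$.

  Both constructions preserve stationarity, so the same bounds hold for
  $V_\epsilon^{\rm st}$ and $V_0^{\rm st}$.

  \paragraph{Item 2, sufficiency.}
  Let $\lambda$ be positive semidefinite and let $(\mu_\tau)$ be
  protective. Call $v_T$ the unvaccinated fraction of the schedule
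  $\frac1T\int_0^T\mu_\tau\dd\tau$. Then
  \begin{displaymath}
    \left| v_T (a) - \frac1T\int_0^T v (t,a) \dd t \right| \le \frac{2a}{T} \,.
  \end{displaymath}
  By the convexity and the Lipschitz continuity in Lemma~\ref{lem:rho},
  $\varrho (P v_T / r_I) \le 1+C/T$. So $v_T/ (1+C/T)$ defines a constant
  protective strategy, whose cost is at most
  $\frac1T\int_0^T \int_{\R^+} P\dd\mu_\tau \dd\tau + C/T$. Letting
  $T\to+\infty$ gives $V_0^{\rm st} \le V_0$. The opposite inequality is
  obvious.

  \paragraph{Item 2, necessity.}
  Let $\lambda$ be symmetric and not positive semidefinite. By density,
  there is a smooth $W \ge 0$, supported in some $[0,L]$, such that $T_W$
  has an eigenvalue $\nu<0$ on $\LL2 (W\dd a)$. We scale $W$ so that
  $\varrho (W) = 2$. Let $\chi_0$ and $\chi_1$ be real eigenfunctions for $2$
  and $\nu$. They are smooth on $\R^+$, and we normalize them so that
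  $z = \chi_1/\chi_0$ satisfies $|z| \le 1/4$.

  Expand the simple eigenvalue problem
  $T_W \left((1+xz)\chi\right) = \varrho \, \chi$ in powers of $x$. As
  $z \chi_0 = \chi_1$ is orthogonal to $\chi_0$, the first order
  correction of $\varrho$ vanishes and that of $\chi$ is
  $\frac{\nu}{2-\nu} \chi_1$. Therefore
  \begin{displaymath}
    \varrho \left(W (1+xz)\right)
    = 2 \left(1 + \frac{\nu}{2-\nu} \, \frac{\int W \chi_1^2}{\int W\chi_0^2} \, x^2 + O (x^3)\right)
    \le 2 \, (1 - H x^2)
  \end{displaymath}
  for some $H>0$ and all small $x$. For positive $d$, $\omega$ and
  $\kappa$, choose
  \begin{displaymath}
    d_S = d \,, \qquad\quad
    \frac{1}{r_I (a)} = \frac{W (a)}{P (a)} \left(1 + z (a) \cos\omega a + \tfrac12 \cos 2\omega a\right) + \kappa \,.
  \end{displaymath}
  These rates satisfy~\textbf{(dr)}. A constant protective strategy has
  $v \ge v (L)$ on $[0,L]$. So Lemma~\ref{lem:rho} gives
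  $1 \ge v (L) \, (2 - C/\omega)$, whence
  \begin{equation}
    \label{eq:Vst}
    V_0^{\rm st} \ge S_b \, e^{-dL} \left(\tfrac12 - C/\omega\right) .
  \end{equation}
  Now vaccinate only at birth, leaving unvaccinated in the cohort $\tau$
  the fraction
  \begin{displaymath}
    \tfrac12 \left(1 + \theta \cos\omega\tau + H\theta^2 \left(\tfrac1{16} + \tfrac12 \cos2\omega\tau\right)\right) .
  \end{displaymath}
  The cost is $S_b \left(\frac12 - \frac{H\theta^2}{32}\right)$. In
  $P \, v (t,\cdot) / r_I$, the terms that oscillate in $\omega a$ are
  $O (1/\omega)$ in the norm $\norm{\cdot}_*$, uniformly in $t$, and the
  term containing $\kappa$ is $O (\kappa/d)$. The remaining part is
  \begin{displaymath}
    \tfrac12 \, W \left(B + \tfrac\theta2 \, z \cos\omega t\right) ,
    \qquad\quad
    B = 1 + H\theta^2 \left(\tfrac1{16} + \tfrac18 \cos2\omega t\right) .
  \end{displaymath}
  The value of $\varrho$ on it is at most
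  \begin{displaymath}
    B - \frac{H\theta^2 \cos^2\omega t}{4B} = 1 - \frac{H\theta^2}{16} + O (\theta^4) \,.
  \end{displaymath}
  Fix $\theta$ small, then $\omega$ large and $d$ small, and finally
  $\kappa$ small. The strategy is protective and its cost is below the
  right hand side of~\eqref{eq:Vst}. Hence $V_0 < V_0^{\rm st}$.

  \paragraph{Item 3.}
  Fix an integer $N \ge 3$ and a smooth $\zeta\ge0$, supported in
  $[0,1]$, with $\int\zeta^2 = 1$. Set $\zeta_j = \zeta (\cdot-j)$ for
  $j=1,\ldots,N$, and $\zeta_{N+1} = \zeta_1$. Take $r_I=1$, $d_S=d$ and
  \begin{displaymath}
    \lambda (a,b) = \lambda_* + L \sum_{j=1}^N \zeta_j (a) \, \zeta_{j+1} (b) \,.
  \end{displaymath}
  If $s \ge s_*$ on $[0,N+1]$, then
  $T_s \sum_{j=1}^N \zeta_j \ge L \, s_* \sum_{j=1}^N \zeta_j$, so that
  $\varrho (s) \ge L \, s_*$. A constant protective strategy thus
  satisfies $P (N+1) \, v (N+1) \le 1/L$. Consequently
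  \begin{displaymath}
    V_0^{\rm st} \ge P (N+1) - 1/L \ge S_b/2
  \end{displaymath}
  for $d$ small and $L$ large, whatever $\lambda_*>0$.

  Now vaccinate at birth all of the cohorts
  $\tau \in N\mathbb{Z} + [0,2]$, and nobody else. The cost is
  $2 S_b / N$. For every $t$ there is $j \in \{1,\ldots,N\}$ with
  $t - j \in N\mathbb{Z} + [1,2]$, and then $v (t,\cdot) = 0$ on
  $[j,j+1]$. The cycle is therefore broken at all times. More precisely,
  $T_{Pv (t,\cdot)} = T' + T''$, where $(T')^{N+1} = 0$, $\norm{T'}$ is
  bounded independently of $t$ and $\lambda_*$, and
  $\norm{T''} \le \lambda_* S_b/d$. For $\lambda_*$ small,
  $\norm{(T'+T'')^{N+1}} < 1$ for all $t$, so the strategy is
  protective. Thus $V_0 \le (4/N) \, V_0^{\rm st}$, and $N$ is arbitrary.
\end{proofof}

{\small
\begin{thebibliography}{99}

\bibitem{Agur} Z.~Agur, L.~Cojocaru, G.~Mazor, R.~M. Anderson, and
  Y.~L. Danon. Pulse mass measles vaccination across age cohorts.
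  \emph{Proc. Natl. Acad. Sci. USA}, 90:11698--11702, 1993.

\bibitem{ADP} L.~Almeida, R.~Ducasse, and E.~Paparelli. Optimizing
  vaccine allocation in an age-structured SIR model. arXiv:2605.18256,
  2026.

\bibitem{BG} N.~Baca\"er and S.~Guernaoui. The epidemic threshold of
  vector-borne diseases with seasonality. \emph{J. Math. Biol.},
  53:421--436, 2006.

\bibitem{BV} A.~O. Belyakov and V.~M. Veliov. Constant versus periodic
  fishing: age structured optimal control approach. \emph{Math. Model.
    Nat. Phenom.}, 9(4):20--37, 2014.

\bibitem{Birkhoff} G.~Birkhoff. Extensions of Jentzsch's theorem.
  \emph{Trans. Amer. Math. Soc.}, 85:219--227, 1957.

\bibitem{BFG} S.~Bittanti, G.~Fronza, and G.~Guardabassi. Periodic
  control: a frequency domain approach. \emph{IEEE Trans. Automat.
    Control}, 18:33--38, 1973.

\bibitem{CCF} C.~Castillo-Chavez and Z.~Feng. Global stability of an
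  age-structure model for TB and its applications to optimal vaccination
  strategies. \emph{Math. Biosci.}, 151:135--154, 1998.

\bibitem{CG} R.~M. Colombo and M.~Garavello. Well posedness and control
  in a nonlocal SIR model. arXiv:1910.07389, 2019.

\bibitem{DDZ} J.-F. Delmas, D.~Dronnier, and P.-A. Zitt. Effective
  reproduction number: convexity, invariance and cordons sanitaires.
  arXiv:2110.12693, 2021.

\bibitem{Friedland} S.~Friedland. Convex spectral functions.
  \emph{Linear and Multilinear Algebra}, 9:299--316, 1981.

\bibitem{Goh} B.~S. Goh. Necessary conditions for singular extremals
  involving multiple control variables. \emph{SIAM J. Control},
  4:716--731, 1966.

\bibitem{HM96} K.~P. Hadeler and J.~M\"uller. Vaccination in age
  structured populations II. In V.~Isham and G.~Medley, editors,
  \emph{Models for Infectious Human Diseases: Their Structure and
    Relation to Data}. Cambridge University Press, 1996.

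\bibitem{HM07} K.~P. Hadeler and J.~M\"uller. Optimal harvesting and
  optimal vaccination. \emph{Math. Biosci.}, 206:249--272, 2007.

\bibitem{Inaba} H.~Inaba. \emph{Age-Structured Population Dynamics in
    Demography and Epidemiology}. Springer, Singapore, 2017.

\bibitem{KumarAbbas} M.~Kumar and S.~Abbas. Analysis of steady state
  solutions to an age structured SEQIR model with optimal vaccination.
  arXiv:2012.10068, 2020.

\bibitem{Mueller98} J.~M\"uller. Optimal vaccination patterns in
  age-structured populations. \emph{SIAM J. Appl. Math.}, 59:222--241,
  1998.

\bibitem{Mueller00} J.~M\"uller. Optimal vaccination patterns in
  age-structured populations: endemic case. \emph{Math. Comput.
    Modelling}, 31:149--160, 2000.

\bibitem{OM} N.~O. Onyango and J.~M\"uller. Determination of optimal
  vaccination strategies using an orbital stability threshold from
  periodically driven systems. \emph{J. Math. Biol.}, 68:763--784, 2014.

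\end{thebibliography}
}

\end{document}
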